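\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\sss}{\mathbf{s}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Quasi-greedy bases and superreflexivity]{Highly conditional quasi-greedy bases and superreflexivity: a short proof}
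\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albiac, Ansorena and Wojtaszczyk proved that a Banach space $\XX$ fails to be superreflexive exactly when some space finitely representable in $\XX$ has a quasi-greedy basis $\BB$ with conditionality constants $k_m[\BB]\approx\log m$. We give a short proof of both implications. For one, we shuffle a basic sequence of type P* with a shift of itself, take differences, and average over blocks. For the other, we recover a sequence of type P* from the level sets of the coefficients. We use neither earlier theorems on greedy bases nor uniformly convex renormings. Apart from elementary facts on bases, duality and ultrapowers, only Dvoretzky's theorem is assumed.
\end{abstract}

\maketitle

\section{Introduction and background}

\noindent
All Banach spaces below are real or complex, and \emph{basis} means Schauder basis. Suppose that $\BB=(\xx_n)_{n=1}^\infty$ is a basis of $\XX$ with biorthogonal functionals $(\xx_n^*)_{n=1}^\infty$. For $f\in\XX$ and a finite set $A\subseteq\NN$ write
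\[
\supp(f)=\{n\colon \xx_n^*(f)\ne0\},\qquad S_A(f)=\sum_{n\in A}\xx_n^*(f)\,\xx_n,
\]
and put $S_m=S_{\{1,\dots,m\}}$. The \emph{basis constant} is $\sup_m\|S_m\|$. We call $\BB$ \emph{semi-normalized} if $0<\inf_n\|\xx_n\|\le\sup_n\|\xx_n\|<\infty$. In that case $\sup_n\|\xx_n^*\|<\infty$, and the coefficients of every vector tend to zero.

A finite set $G$ is a \emph{greedy set} of $f$ if $|\xx_n^*(f)|\ge|\xx_k^*(f)|$ whenever $n\in G$ and $k\notin G$. We then call $S_G(f)$ a \emph{greedy sum} of $f$. A semi-normalized basis is \emph{quasi-greedy} \cite{KT,Wo} if there is $\Gamma\ge1$ such that
\begin{equation}\label{eq:qg}
\|S_G(f)\|\le\Gamma\|f\|\quad\text{for all $f\in\XX$ and all greedy sets $G$ of $f$.}
\end{equation}
Fixing a rule for breaking ties leads to the same notion, because a small perturbation of $f$ makes $G$ the only greedy set of its size.

We measure conditionality by the non-decreasing sequences
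\[
k_m[\BB]=\sup_{|A|\le m}\|S_A\|,\qquad
L_m[\BB]=\sup_{\substack{0\ne f\in[\xx_1,\dots,\xx_m]\\ A\subseteq\{1,\dots,m\}}}\frac{\|S_A(f)\|}{\|f\|}.
\]
Every basis satisfies $1\le L_m[\BB]\le k_m[\BB]\lesssim m$. For quasi-greedy bases the growth is much slower, and it depends on the geometry of the space. Recall that $\YY$ is \emph{finitely representable} in $\XX$ if, for every $\varepsilon>0$, each finite-dimensional subspace of $\YY$ is $(1+\varepsilon)$-isomorphic to a subspace of $\XX$. The space $\XX$ is \emph{superreflexive} if all such Banach spaces $\YY$ are reflexive.

\begin{theorem}[{\cite[Lemma 8.2]{DKK} and \cite[Theorem 1.1]{AAGHR}}]\label{thm:upper}
Let $\BB$ be a quasi-greedy basis of a Banach space $\YY$. Then $k_m[\BB]\lesssim\log m$ for $m\ge2$. If $\YY$ is superreflexive, there is $0<\alpha<1$ such that $k_m[\BB]\lesssim(\log m)^\alpha$ for $m\ge2$.
\end{theorem}

The first bound can be attained \cite{GHO}, and in the second no fixed $\alpha<1$ serves for all quasi-greedy bases of Hilbert space \cite{GW}. Albiac, Ansorena and Wojtaszczyk showed that superreflexivity is precisely what separates the two rates.

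\begin{theorem}[{\cite[Theorem 1.6]{AAW}}]\label{thm:intro}
A Banach space $\XX$ fails to be superreflexive exactly when some Banach space finitely representable in $\XX$ has a quasi-greedy basis $\BB$ with $k_m[\BB]\approx\log m$ for $m\ge2$.
\end{theorem}

The purpose of this note is to give a simpler proof of this theorem in its full form, \cite[Theorem 3.2]{AAW}, which is Theorem~\ref{thm:main} below. Theorem~\ref{thm:upper} is reproved on the way. The argument in \cite{AAW} has three parts. We keep this division and simplify each part.

The first part produces a basis with $L_m\approx m$. In \cite{AAW} this is done by two successive changes of basis on dyadic blocks, adapting the sum-and-difference device of \cite{GW}. We retain the idea of pairing two separate stretches of one sequence. However, we merely interlace them and take consecutive differences (Proposition~\ref{prop:shuffle}).

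The second part turns that basis into a quasi-greedy one. For this, \cite{AAW} quotes the Olevskii-type construction of Garrig\'os and Wojtaszczyk \cite[Section 3]{GW}. The averaging method of Dilworth, Kalton and Kutzarova \cite{DKK}, developed for subsymmetric spaces in \cite{AADK}, is the later alternative. We use the norm given by that method for $\ell_2$, and what we shorten is the proof of quasi-greediness. The proof of \cite[Lemma 3.4]{GW} compares a greedy sum with a partial sum in one coordinate of a direct sum, and treats the Hilbert coordinate by a separate analysis of three cases. If the partial sum is subtracted before the coordinates are separated, one short estimate handles both (Proposition~\ref{prop:average}).

The third part is Theorem~\ref{thm:upper}, whose proof in \cite{AAGHR} passes through a uniformly convex renorming. We start from the usual decomposition into level sets (see \cite{DKK,GHO,GW}), and observe that widely separated levels form a basic sequence in an ultrapower. This leads directly to non-reflexivity. Two auxiliary devices are borrowed: an absorption argument for thin levels, akin to the one in \cite[Theorem 2.6]{AAB}, and the passage from submultiplicativity to a power estimate, familiar from \cite{Pisier}.

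Section~\ref{sec:build} contains the two constructions, and Section~\ref{sec:super} contains the proofs of Theorems~\ref{thm:upper} and~\ref{thm:intro}. The companion result \cite[Theorem 1.8]{AAW}, on basic sequences inside $\XX$ itself, is neither used nor treated here.

Our terminology is that of \cite{AK}. The symbol $\lesssim$ denotes inequality up to a constant independent of the running index, and $\approx$ means that $\lesssim$ holds both ways. Direct sums carry the maximum norm. We fix a free ultrafilter $\UU$ on $\NN$ and write $\XX_\UU$ for the ultrapower of $\XX$. The class $(x_N)_\UU$ of a bounded sequence $(x_N)_{N=1}^\infty$ has norm $\lim_\UU\|x_N\|$. We use freely that $\XX_\UU$ is finitely representable in $\XX$, and that finite representability is transitive and passes to subspaces. We also use that non-zero vectors $(\xx_n)_{n=1}^\infty$ form a basic sequence if $\|\sum_{n\le m}a_n\xx_n\|\le K\|\sum_{n\le r}a_n\xx_n\|$ for some $K$, all $m\le r$ and all scalars. Finally, we need Dvoretzky's theorem (see \cite[Theorem 13.3.7]{AK}), which holds over either field: for every infinite-dimensional Banach space $\XX$ and every $N$ there is a linear map $R\colon\ell_2^N\to\XX$ with $\|h\|_2\le\|Rh\|\le2\|h\|_2$ for all $h$.

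\section{Building conditional bases by shuffling and averaging}\label{sec:build}

\noindent
Both implications of Theorem~\ref{thm:intro} rest on the following notion of Singer.

\begin{definition}
A basic sequence $(\sss_n)_{n=1}^\infty$ in $\XX$ is of \emph{type P*} if it is bounded and there is $\varphi\in\XX^*$ with $\varphi(\sss_n)=1$ for all $n$.
\end{definition}

The next lemma is classical. We include a standard proof for completeness.

\begin{lemma}[\cite{Singer,Pel}]\label{lem:singer}
A Banach space $\XX$ is non-reflexive if and only if it contains a basic sequence of type P*.
\end{lemma}

\begin{proof}
A weak cluster point of a basic sequence lies in its closed span and has all its coefficients equal to zero, so it is zero. A sequence of type P* is therefore a bounded sequence without weak cluster points, and this rules out reflexivity.

Conversely, take $F\in\XX^{**}\setminus\XX$ and $\varphi\in\XX^*$ with $F(\varphi)=1$. Since $\XX$ is closed in $\XX^{**}$, there is $c>0$ with $\dist(x,[F])>c\|x\|$ for all non-zero $x\in\XX$. By the Hahn--Banach theorem, this distance is the norm of $x$ as a functional on $\ker F$. Using Helly's lemma and compactness, choose recursively $\sss_n\in\XX$ and finite subsets $D_n$ of the unit ball of $\ker F$ so that
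\begin{itemize}
\item $\|\sss_n\|\le\|F\|+1$, and $\sss_n$ agrees with $F$ on $\{\varphi\}\cup D_1\cup\dots\cup D_{n-1}$;
\item $\max_{\psi\in D_n}|\psi(x)|\ge c\|x\|$ for all $x\in[\sss_1,\dots,\sss_n]$.
\end{itemize}
Then $\varphi(\sss_n)=1$. As $D_m$ annihilates $\sss_n$ for $n>m$, we also have $c\|\sum_{n\le m}a_n\sss_n\|\le\|\sum_{n\le r}a_n\sss_n\|$ for $m\le r$.
\end{proof}

Our first construction takes the consecutive differences of the shuffled sequence $\sss_1,\sss_{N+1},\sss_2,\sss_{N+2},\dots$ and lets $N$ tend to infinity.

\begin{proposition}\label{prop:shuffle}
If $\XX$ is non-reflexive, then $\XX_\UU$ contains a semi-normalized basic sequence $\BB$ with $L_m[\BB]\approx m$ for $m\in\NN$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:singer} we may pass to a subspace and assume that $\XX$ has a basis $(\sss_n)_{n=1}^\infty$ of type P*. Let $\varphi$ be its functional, $S_m$ its partial sum projections and $K$ its basis constant. In $\XX_\UU$ put
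\[
\pp_{2k-1}=(\sss_k)_\UU,\qquad \pp_{2k}=(\sss_{N+k})_\UU,\qquad k\in\NN,
\]
where $N$ is the running index. Define bounded functionals on $\XX_\UU$ by
\[
\Phi((x_N)_\UU)=\lim_\UU\varphi(x_N),\qquad
\Psi((x_N)_\UU)=\lim_\UU\varphi(x_N-S_Nx_N).
\]
Then $\Phi(\pp_j)=1$ for all $j$, while $\Psi(\pp_j)$ is $0$ for odd $j$ and $1$ for even $j$. If $m\le r\le N$, the operator $S_{\lceil m/2\rceil}+S_{N+\lfloor m/2\rfloor}-S_N$ maps the $N$th entry of $\sum_{j\le r}c_j\pp_j$ to the $N$th entry of $\sum_{j\le m}c_j\pp_j$. Hence $(\pp_j)_{j=1}^\infty$ is a bounded basic sequence, and its partial sum projections $P_m$ have norm at most $3K$.

Let $\pp_0=0$ and $\zz_j=\pp_j-\pp_{j-1}$. If $(c_j)$ is eventually zero and
\[
x=\sum_jc_j\zz_j=\sum_j(c_j-c_{j+1})\pp_j,
\]
then $c_{m+1}=\Phi(x-P_mx)$, and so
\[
\sum_{j\le m}c_j\zz_j=P_mx+\Phi(x-P_mx)\,\pp_m .
\]
Thus $\BB=(\zz_j)_{j=1}^\infty$ is basic. It is semi-normalized because $\Psi(\zz_j)=(-1)^j$ for $j\ge2$. The sums $\zz_1+\dots+\zz_m=\pp_m$ are bounded, whereas $\Psi$ takes the value $\lfloor m/2\rfloor$ on the sum of their even-indexed terms. Therefore $L_m[\BB]\approx m$.
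\end{proof}

The second construction spreads the $k$th vector of a basis over $4^k$ coordinates, as in \cite{DKK,GW}.

\begin{proposition}\label{prop:average}
Let $\BB$ be a basis of a Banach space $\VV$. Then $\VV\oplus\ell_2$ contains a quasi-greedy basic sequence $\BB'$ with $L_{4^{r+1}}[\BB']\gtrsim L_r[\BB]$ for $r\in\NN$.
\end{proposition}

\begin{proof}
Write $\BB=(\zz_k)_{k=1}^\infty$. Rescale its vectors, and replace the norm of $\VV$ by the equivalent norm $\sup_I\|S_I(\cdot)\|$, where $I$ runs over the finite intervals. We may thus assume that $\|\zz_k\|=1$ and that the projections onto intervals are contractive.

Split $\NN$ into consecutive intervals $I_1,I_2,\dots$ with $|I_k|=4^k$. Put $E_r=I_1\cup\dots\cup I_r$ and $E_0=\emptyset$. The vectors $\vv_k=2^{-k}\sum_{n\in I_k}\ee_n$ are orthonormal in $\ell_2$. For a finitely supported sequence $f=(a_n)_{n=1}^\infty$ define
\[
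Qf=f-\sum_k\langle f,\vv_k\rangle\vv_k,\qquad
Tf=\Big(\sum_k\langle f,\vv_k\rangle\zz_k,\;Qf\Big)\in\VV\oplus\ell_2 .
\]
Our sequence is $\BB'=(T\ee_n)_{n=1}^\infty$. We write $\|f\|=\|Tf\|$, and $S_A$ now denotes restriction of a scalar sequence to $A$. The definition gives at once
\begin{align}
\|S_{E_r}f\|&\le\|f\|,\label{eq:partial}\\
\|f\|&\le\max\Big\{\|f\|_2,\ \sum_k2^{-k}\sum_{n\in I_k}|a_n|\Big\},\label{eq:above}\\
|a_n|&\le|(Qf)_n|+2^{-k}\|f\|,\qquad n\in I_k.\label{eq:below}
\end{align}
Indeed, \eqref{eq:partial} holds because $Q$ commutes with $S_{E_r}$ and $\BB$ is monotone. For \eqref{eq:above} use that $Q$ is an orthogonal projection and $\|\zz_k\|=1$. For \eqref{eq:below} use that $|\langle f,\vv_k\rangle|\le\|f\|$.

By \eqref{eq:above} and \eqref{eq:below} we have $1/2\le\|\ee_n\|\le1$. Together with the Cauchy--Schwarz inequality they also give
\begin{equation}\label{eq:block}
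\|S_Af\|\le\|S_Af\|_2\le2\|f\|,\qquad A\subseteq I_k .
\end{equation}
An initial segment of $\NN$ consists of some $E_r$ and a subset of $I_{r+1}$. So, by \eqref{eq:partial} and \eqref{eq:block}, $\BB'$ is a semi-normalized basic sequence.

Next let $f$ be finitely supported with $\|f\|=1$, and let $G$ be a greedy set of $f$. We may assume that $G\ne\emptyset$ and $t:=\min_{n\in G}|a_n|>0$, since otherwise $S_Gf$ is $0$ or $f$. Let $r\ge0$ be the least integer with $2^{-r}\le t$, and write
\[
S_Gf=S_{E_r}f-S_{E_r\setminus G}f+S_{G\setminus E_r}f .
\]
The first term has norm at most $1$. The coefficients of the second have modulus at most $t$, so \eqref{eq:block} and the minimality of $r$ bound its norm by $\sum_{k=1}^r2^kt\le4$. For the third, let $n\in G\cap I_k$ with $k>r$. Then $2^{-k}\le t/2\le|a_n|/2$, and \eqref{eq:below} yields
\[
|a_n|\le2|(Qf)_n|,\qquad 2^{-k}|a_n|\le2|(Qf)_n|^2 .
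\]
Since $\|Qf\|_2\le1$, the third term has norm at most $2$ by \eqref{eq:above}. Hence $\|S_Gf\|\le7$. The estimate extends to the closed span of $\BB'$, because a greedy set of a vector is a greedy set of all its sufficiently long partial sums.

Finally, $T(\sum_{k\le r}c_k\vv_k)=(\sum_{k\le r}c_k\zz_k,0)$, and restricting to $\bigcup_{k\in A}I_k$ retains exactly the terms with $k\in A$. Thus $L_{|E_r|}[\BB']\ge L_r[\BB]$, and $|E_r|\le4^{r+1}$.
\end{proof}

\section{The characterization of superreflexivity}\label{sec:super}

\noindent
The Hilbert summand in Proposition~\ref{prop:average} is absorbed by the following standard consequence of Dvoretzky's theorem.

\begin{lemma}\label{lem:dvoretzky}
If $\VV$ has a basis, then $\VV\oplus\ell_2$ is isomorphic to a subspace of $\VV_\UU$.
\end{lemma}

\begin{proof}
Let $K$ be the basis constant. Choose linear maps $R_N\colon\ell_2^N\to\ker S_N$ with $\|h\|_2\le\|R_Nh\|\le2\|h\|_2$. If $x\in\VV$ and $h\in\ell_2$ are supported in $\{1,\dots,N\}$, then $S_N(x+R_Nh)=x$, whence
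\[
\frac{\max\{\|x\|,\|h\|_2\}}{K+1}\le\|x+R_Nh\|\le\|x\|+2\|h\|_2 .
\]
So the map $(x,h)\mapsto(x+R_Nh)_\UU$, defined on finitely supported pairs by ignoring small $N$, extends to an isomorphic embedding.
\end{proof}

We turn to the upper estimates.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\BB=(\xx_n)_{n=1}^\infty$ satisfy \eqref{eq:qg}, and put
\[
\rho=1+1/\Gamma,\qquad b=\sup_n\|\xx_n\|,\qquad d=\sup_n\|\xx_n^*\|.
\]
Call $(u_j)_{j=1}^J$ a \emph{chain} if its terms have finite, pairwise disjoint supports and
\[
|\xx_n^*(u_i)|\ge\rho^{\,j-i-1}|\xx_k^*(u_j)|,\qquad i<j,\ n\in\supp(u_i),\ k\in\supp(u_j).
\]
Zero terms are allowed. Let $M(J)$ be the supremum of $\|u_1+\dots+u_J\|$ over all chains of length $J$ in the unit ball of $\YY$. Then $M$ is non-decreasing and $1\le M(J)\le J$.

\smallskip
\noindent\emph{Step 1: if $m\ge2$ and $J=\lceil\log_\rho m\rceil$, then $k_m[\BB]\le2\Gamma^3M(J)+bd$.}

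Let $\|f\|\le1$ and $|A|\le m$. Put $t_j=d\rho^{-j}$ and, for $j\ge1$,
\[
\Lambda_j=\{n\colon t_j<|\xx_n^*(f)|\le t_{j-1}\},\qquad g_j=S_{\Lambda_j}(f),\qquad u_j=S_A(g_j).
\]
As a difference of two greedy sums of $f$, the vector $g_j$ has norm at most $2\Gamma$. The coefficients of $g_j+u_j/\Gamma$ have modulus greater than $\rho t_j=t_{j-1}$ on $A\cap\Lambda_j$, and at most $t_{j-1}$ elsewhere. So $\rho u_j$ is a greedy sum of this vector, and
\[
\rho\|u_j\|\le\Gamma\|g_j\|+\|u_j\|,\quad\text{that is,}\quad\|u_j\|\le\Gamma^2\|g_j\|\le2\Gamma^3 .
\]
Moreover, $(u_j)_{j=1}^J$ is a chain, and $S_A(f)-\sum_{j\le J}u_j$ is a sum of at most $m$ terms of norm at most $bt_J\le bd/m$. This proves Step 1, and with it the bound $k_m[\BB]\lesssim\log m$.

\smallskip
\noindent\emph{Step 2: if $M(J_0)<J_0$ for some $J_0$, then $M(J)\lesssim J^\alpha$ for some $0<\alpha<1$.}

Cut a chain of length $JJ'$ into $J$ consecutive groups of length $J'$. Each group is a chain, and the sums of the groups form a chain. Hence $M(JJ')\le M(J)M(J')$. Choose $0<\alpha<1$ with $M(J_0)\le J_0^\alpha$. If $J_0^{r-1}\le J<J_0^r$, then $M(J)\le M(J_0)^r\le(J_0J)^\alpha$.

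\smallskip
\noindent\emph{Step 3: if $M(J)=J$ for all $J$, then $\YY$ is not superreflexive.}

For each $N$ choose a chain $(u_j)_{j=1}^{N^2}$ in the unit ball and a norm-one functional $\varphi_N$ with $\operatorname{Re}\varphi_N(\sum_ju_j)>N^2-1/2$. Then $\operatorname{Re}\varphi_N(u_j)>1/2$ for every $j$. Keep every $N$th term: put $w_{N,k}=u_{kN}$ for $k\le N$, and $w_{N,k}=0$ for $k>N$. The vectors $w_k=(w_{N,k})_\UU$ lie in the unit ball of $\YY_\UU$. The functional $\Phi((y_N)_\UU)=\lim_\UU\varphi_N(y_N)$ satisfies $\operatorname{Re}\Phi(w_k)\ge1/2$ for all $k$.

Fix $q\le r$ and non-zero scalars $c_1,\dots,c_r$. As soon as $N\ge r$ and $\rho^{N-1}\min_k|c_k|\ge\max_k|c_k|$, the vector $\sum_{k\le q}c_kw_{N,k}$ is a greedy sum of $\sum_{k\le r}c_kw_{N,k}$. Consequently
\[
\Big\|\sum_{k\le q}c_kw_k\Big\|\le\Gamma\Big\|\sum_{k\le r}c_kw_k\Big\|,
\]
and by continuity this holds for all scalars. So $(w_k/\Phi(w_k))_{k=1}^\infty$ is a basic sequence of type P*, and $\YY_\UU$ is non-reflexive by Lemma~\ref{lem:singer}.

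\smallskip
If $\YY$ is superreflexive, Steps 3 and 2 give $M(J)\lesssim J^\alpha$ with $0<\alpha<1$. Step 1 then gives $k_m[\BB]\lesssim(\log m)^\alpha$.
\end{proof}

We can now prove the main theorem. Its equivalence (a) $\Leftrightarrow$ (d) is Theorem~\ref{thm:intro}.

\begin{theorem}[{\cite[Theorem 3.2]{AAW}}]\label{thm:main}
For a Banach space $\XX$, each of the following conditions implies the others.
\begin{itemize}
\item[(a)] $\XX$ is not superreflexive.
\item[(b)] Some Banach space finitely representable in $\XX$ has a basis $\BB$ with $L_m[\BB]\approx m$ for $m\in\NN$.
\item[(c)] Some Banach space finitely representable in $\XX$ has a quasi-greedy basis $\BB$ with $L_m[\BB]\approx\log m$ for $m\ge2$.
\item[(d)] Some Banach space finitely representable in $\XX$ has a quasi-greedy basis $\BB$ with $k_m[\BB]\approx\log m$ for $m\ge2$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b) Apply Proposition~\ref{prop:shuffle} to a non-reflexive space finitely representable in $\XX$, and take the closed span of the resulting sequence.

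(b) $\Rightarrow$ (c) Let $\VV$ be the space in (b). An isomorphism preserves quasi-greediness and changes $L_m$ by at most a constant factor. So, by Proposition~\ref{prop:average} and Lemma~\ref{lem:dvoretzky}, $\VV_\UU$ contains a quasi-greedy basic sequence $\BB'$ with $L_{4^{r+1}}[\BB']\gtrsim r$. Its closed span is finitely representable in $\XX$. Since $L_m[\BB']$ is non-decreasing and at least $1$, we get $L_m[\BB']\gtrsim\log m$ for $m\ge2$. The reverse estimate follows from Theorem~\ref{thm:upper}.

(c) $\Rightarrow$ (d) By Theorem~\ref{thm:upper}, $L_m[\BB]\le k_m[\BB]\lesssim\log m$.

(d) $\Rightarrow$ (a) If $\XX$ were superreflexive, the space in (d) would be superreflexive too, contradicting Theorem~\ref{thm:upper}.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:main} together also give the following.

\begin{corollary}[{\cite[Theorem 1.7]{AAW}}]
A Banach space $\XX$ is superreflexive exactly when each quasi-greedy basis $\BB$ of a space finitely representable in $\XX$ satisfies $k_m[\BB]\lesssim(\log m)^\alpha$ for $m\ge2$, with some $\alpha=\alpha(\BB)\in(0,1)$.
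\end{corollary}

\begin{remark}
As in \cite{AAW}, the basis obtained in (c) and (d) is democratic, hence almost greedy. In the setting of Proposition~\ref{prop:average}, let $f=\sum_{n\in A}\ee_n$ with $|A|=m\ge1$. Then
\[
\sum_k2^{-k}|A\cap I_k|\le\sum_k\min\{2^k,2^{-k}m\}\le4\sqrt m ,
\]
so \eqref{eq:above} gives $\|f\|\le4\sqrt m$. Summing \eqref{eq:below} over $A$ gives $m\le5\sqrt m\,\|f\|$. Thus $\|f\|\approx\sqrt m$.
\end{remark}

\begin{remark}
Pisier and Xu \cite{PX} constructed non-reflexive spaces of type $2$ and cotype $q$ for $2<q<\infty$, and of type $q$ and cotype $2$ for $1<q<2$. Type and cotype are inherited under finite representability. So, as observed in \cite{AAW}, Theorem~\ref{thm:main} yields a quasi-greedy basis with $k_m\approx\log m$ in a space of each of these kinds. This is \cite[Theorem 1.5]{AAW}.
\end{remark}

\end{document}
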